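\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cA{{\cal A}}
\def\cL{{\cal L}}
\def\cQ{{\cal Q}}
\def\cR{{\cal R}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\ep{\epsilon}
\def\ad{\mathrm{ad}\,}
\def\gr{\mathrm{gr}\,}
\def\pf{\noindent{\it Proof.}\ }
\def\qed{\ q.e.d.\medskip}
\newcommand{\sub}[2]{\medskip\noindent{\bf #1.} #2.\par}

\title{On Integrable Long Range Deformations of Heisenberg Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formal integrable deformations of the $gl(N)$ invariant Heisenberg chain
are determined to all orders. An invariant deformation which keeps one higher
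conserved charge keeps all of them, and it is generated by the local, boost and
bilocal operators of Bargheer, Beisert and Loebbert. The same is proved for the
$U(1)$ invariant deformations of the XXZ chain with $\Delta\neq0,\pm1/2$,
where the change of $\Delta$ is the only further parameter. The proof uses
minimal local operators and the residues of their form factors.
\end{abstract}

\section{Introduction}
Our subject is the problem of finding all integrable deformations
$H(\lambda)=H+\lambda H^{(1)}+\lambda^2H^{(2)}+\cdots$ of the Heisenberg
Hamiltonian, where each $H^{(k)}$ is translation invariant and of finite range.
In \cite{BBL} Bargheer, Beisert and Loebbert gave a differential equation which
generates a large family of such deformations. We shall prove that this family
contains every $gl(N)$ invariant one, for every $N$. No bound on the range of
$H^{(k)}$ is assumed.

Chains of this kind arose in planar gauge theory \cite{BKS}. Beisert and Klose
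\cite{BK} computed the general $gl(N)$ invariant deformation in low orders by
requiring one additional conserved charge, and proposed the pattern of its
parameters in all orders. The equation of \cite{BBL} produces deformations with
these parameters from three kinds of generators, called local, boost and bilocal.
It was applied to the XXZ chain in \cite{BFLL}. The bilocal deformations were
later identified \cite{PJT,MSY} as lattice versions of the $T\bar T$ deformations
of \cite{SZ}. The first order terms are the basic examples of weak integrability
breaking \cite{SM}. As far as we know, the completeness of the construction has
been verified only in low orders or for short ranges.

There are rigorous results on neighbouring questions. Hokkyo \cite{Hok} derives
infinitely many charges of a nearest neighbour chain from the Reshetikhin
condition, in the direction of the test proposed in \cite{GM}. The absence of
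local charges has been proved for particular chains, beginning with \cite{Shi}.
In the classical setting, the tau-symmetric deformations of the Riemann hierarchy
with non-zero dispersion have recently been classified \cite{HI}. These results do
not determine the deformations of a given quantum chain.

Our method comes from the work of Nakayashiki and Takeyama \cite{NT} on the
$SU(2)$ invariant Thirring model, which extends that of Smirnov \cite{Smi}.
There a local operator is called $m$-minimal if its form factors with fewer than
$m$ particles vanish. It is studied through its initial form factor, which is
encoded in a polynomial. The integrals of motion multiply this polynomial by power
sums, and a residue condition ties it to the next form factor. We carry this
scheme over to the lattice and apply it to the equation
\begin{equation}
[H,W]=[Q,V], \label{coc}
\end{equation}
which says that $H+\lambda V$ and $Q+\lambda W$ commute to first order.

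The argument runs as follows. Boosts remove the one magnon part of $V$.
The two magnon form factor then gives a phase shift. By (\ref{coc}) the three
magnon form factor vanishes on the energy shell, so that its diagonal limit is
determined by its residues. We evaluate this limit on a bound pair of momentum near
$\pi$. The result forces the phase shift to be that of a bilocal deformation, up to
a change of $\Delta$. What remains can be made 3-minimal. For three or more magnons
the power sums attached to $H$ and $Q$ form a regular sequence, and the remainder
is a commutator with $H$. This last step resembles the divisibility arguments
for classical evolution equations \cite{ZS,SW}. The use of form factors to
describe infinitesimal deformations also appears in \cite{SZ}.

All deformations in this paper are formal power series. We do not treat
$\Delta=0,\pm1/2$. For $\Delta\neq1$ we only treat deformations which conserve the
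number of magnons.

Section 2 introduces the chains and the minimal operators. Their form factors are
studied in section 3. In section 4 we recall the long range deformations and state
the theorems. The first order problem is solved for the XXZ chain in section 5 and
for the $gl(N)$ chain in section 6. Section 7 treats all orders and gives two
consequences.

\section{Heisenberg chains}
\sub{2.1}{Model}
Attach a copy of $\C^N$ to each site of $\Z$. Let $\cA$ be the algebra of
operators acting on finitely many sites, and let $a(x)$ be the translate of
$a\in\cA$ by $x$. A {\it local operator} is a formal sum $V=\sum_xa(x)$. Its density
$a$ is taken modulo scalars and differences $b(0)-b(1)$. Local operators act on
$\cA$ by commutators and form a Lie algebra $\cL$. We call $V$ {\it invariant} if
it is fixed by the diagonal action of $U(N)$. It then has a density which is a
linear combination of permutations of sites.

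We consider $H=\sum_xh(x)$ with one of the following densities on two adjacent
sites:
\begin{align*}
&\text{XXZ chain } (N=2): &&
h=\tfrac12\big(\sigma^1\otimes\sigma^1+\sigma^2\otimes\sigma^2
+\Delta(\sigma^3\otimes\sigma^3-1)\big),\quad \Delta\in\C\setminus\{0\},\\
&gl(N)\text{ chain}: && h=P-1 .
\end{align*}
Here $P$ is the permutation. In the second case we put $\Delta=1$. Throughout,
$$
\kappa=2\Delta,\qquad \mu(z)=\kappa-z^{-1},\qquad
E(z)=z+z^{-1}-\kappa=z-\mu(z),\qquad v(z)=z-z^{-1}.
$$

Let $|0\rangle,\dots,|N-1\rangle$ be the basis of $\C^N$ and $e^{\alpha\beta}$ the
matrix units. A site in the state $|0\rangle$ is empty. Otherwise it carries a
magnon with a colour in $C=\bigoplus_{\alpha\geq1}\C|\alpha\rangle$. An $m$ magnon
wave function is a $C^{\otimes m}$ valued function of $\bx=(x_1<\dots<x_m)$.
In both cases $h=h'+h''$, where $h'$ moves a magnon to the adjacent site if it is
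empty, and $h''$ does not change the positions.

\sub{2.2}{Minimal operators}
Put $\mathsf n=1-e^{00}$ and $Q_1=\sum_x\mathsf n(x)$. Let $\cL_1$ be the
centralizer of $Q_1$ in $\cL$. A basis of it is given by the sums over translations
of the monomials
\begin{equation}
e^{\alpha_10}(x_1)\cdots e^{\alpha_m0}(x_m)\,
e^{0\beta_1}(y_1)\cdots e^{0\beta_m}(y_m),
\qquad m\geq1,\quad \alpha_i,\beta_i\geq1, \label{mon}
\end{equation}
where $\bx$ and $\by$ are increasing. In this way $\cL_1$ acts on wave functions.
The {\it range} of (\ref{mon}) is the diameter of $\bx\cup\by$. The range of an
operator is the largest range of its monomials.

\begin{defn}
An operator in $\cL_1$ is $m$-minimal if it annihilates all wave functions with
fewer than $m$ magnons. These operators form an ideal $\cL_m$ of $\cL_1$.
\end{defn}

The ideal $\cL_m$ is spanned by the monomials with at least $m$ pairs of factors.
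The quotient $G_m=\cL_m/\cL_{m+1}$ is the space of translation invariant matrices
$K(\bx,\by)\in{\rm End}(C^{\otimes m})$ with finitely many non-zero entries up to
translation.

Suppose that $V\in\cL_1$ commutes with the colour group $GL(C)$, which is automatic
for $N=2$. Then $V$ multiplies the one magnon function $z^x$ by a Laurent
polynomial $\ep_V(z)$, its {\it symbol}. For example $\ep_H=E$.
For $z=(z_1,\dots,z_m)$ we write $\ep_V(z)=\sum_i\ep_V(z_i)$, and likewise $E(z)$.

\sub{2.3}{Charges}
Put $Q_2=H$ and $Q_{r+1}=[Q_r,\sum_xxh(x)]$ for $r\geq2$. The $Q_r$ are mutually
commuting local operators \cite{Tet,SoW}. The vector field
$\theta=E(z)z\,d/dz$ is invariant under $\mu$. Hence the symbols $q_r$ of $Q_r$ are
$$
q_1=1,\qquad q_r=\theta^{r-2}E=P_r-P_r\circ\mu,\qquad
P_r=\theta^{r-2}z=(r-2)!\,z^{r-1}+\cdots\quad(r\geq2).
$$
Let $\cQ$ be the span of the $q_r$. A {\it higher charge} is an operator
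\begin{equation}
Q=c_1Q_1+\dots+c_{p+1}Q_{p+1},\qquad p\geq2,\quad c_{p+1}\neq0. \label{high}
\end{equation}
We abbreviate $E_i=E(z_i)$ and $v_i=v(z_i)$. Note that
$v_1-v_2=(z_1-z_2)(1+z_1z_2)/z_1z_2$. A {\it bound pair} is
$(z_1,z_2)=(\zeta,\mu(\zeta))$. It satisfies
\begin{equation}
z_1z_2=\kappa\zeta-1,\qquad v_1-v_2\to-\kappa,\qquad E_1+E_2\to-\kappa
\qquad(\zeta\to0). \label{pair}
\end{equation}

\begin{lemma}\label{sym}
{\bf 1.} A Laurent polynomial $g$ is in $\cQ$ if and only if $g+g\circ\mu$ is
regular at $0$.

\noindent{\bf 2.} $\cQ+v\cQ=\C[z^{\pm1}]$.

\noindent{\bf 3.} If $Q$ is a higher charge, $\ep_Q(z)+\ep_Q(-1/z)$ is not constant.
\end{lemma}

\pf 1. Write $g=a+b\circ\mu$ with polynomials $a,b$. The polar part of
$g+g\circ\mu$ at $0$ is that of $(a+b)\circ\mu$. It vanishes exactly when $a+b$ is
constant.

2. For $g=vq_r$ we have, on a bound pair,
$g(z_1)+g(z_2)=(v_1-v_2)q_r(z_1)+v_2\big(q_r(z_1)+q_r(z_2)\big)$.
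Its pole at $\zeta=0$ has order exactly $1$ for $r=1$, and exactly $r-1$ for
$r\geq3$. So all polar parts occur, and 1 applies.

3. Write $\ep_Q=c_1+a-a\circ\mu$ with $\deg a=p$. The function is
$2c_1+b(z)+b(-1/z)$, where $b(z)=a(z)-a(z+\kappa)$ has degree $p-1\geq1$.\qed

\sub{2.4}{Initial form factors}
Let $m\geq2$ and $(t_1,\dots,t_{2m})=(w_1^{-1},\dots,w_m^{-1},z_1,\dots,z_m)$.
Put $\Lambda=\C[t_1^{\pm1},\dots,t_{2m}^{\pm1}]/(t_1\cdots t_{2m}-1)$. The map
$$
K\mapsto\sum_{(\bx,\by)\bmod\Z}K(\bx,\by)\det(w_i^{-x_j})\det(z_i^{y_j})
$$
identifies $G_m$ with $\Lambda^{alt}\otimes{\rm End}(C^{\otimes m})$, where
$\Lambda^{alt}$ consists of the elements alternating in $z$ and in $w$.
We filter $\Lambda$ by $\deg t^a=\min_{c\in\Z}\sum_i|a_i-c|$, and put
$$
\Omega_p=\sum_{i=1}^m\big(w_i^p-(-1/w_i)^p\big)-\sum_{i=1}^m\big(z_i^p-(-1/z_i)^p\big).
$$

\begin{lemma}\label{init}
{\bf 1.} On $G_m$, $\ad Q_{p+1}$ is the multiplication by $(p-1)!\,\Omega_p$ plus an
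operator which raises the degree by at most $p-1$.

\noindent{\bf 2.} If $0\neq K\in G_m$ has range $k$, then $[H,K]\in G_m$ is non-zero
and has range $k+1$. In particular $\ad H$ is injective on $\cL_2$.
\end{lemma}

\pf 1. $Q_{p+1}$ is an iterated commutator containing $p$ copies of $h$. Substitute
$h=h'+h''$. Since $h'$ preserves the order of the magnons, it acts as the hopping
of free fermions. So the term without $h''$ is the free fermion operator with
symbol $q_{p+1}|_{\kappa=0}$. Every other term contains at most $p-1$ hops.

2. The range is the maximum of the linear functions $a_i-a_j$ $(i\neq j)$ on the
exponents which occur. Since $\Lambda$ is a Laurent polynomial ring, the maximum of
each such function is additive under multiplication. It equals $1$ for $\Omega_1$.
The part of $\ad H$ coming from $h''$ does not increase the range.\qed

\section{Form factors}
In this section all operators are in $\cL_1$ and commute with $GL(C)$.
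We fix a higher charge $Q$. Here and below a solution $(V,W)$ of (\ref{coc}) is
called a {\it cocycle}.

\sub{3.1}{Bethe functions}
Let $\Pi^\pm$ be the symmetrizer and the antisymmetrizer of $C\otimes C$. Put
$$
s(z_1,z_2)=1+z_1z_2-\kappa z_1=z_1(z_2-\mu(z_1)),\qquad
S(z_1,z_2)=-\frac{s(z_2,z_1)}{s(z_1,z_2)}\Pi^+-\Pi^- .
$$
We write $s_{ij}=s(z_i,z_j)$ and $\sigma_{ij}=s_{ij}s_{ji}$. For the $gl(N)$ chain
$S$ is Yang's solution of the Yang--Baxter equation:
\begin{equation}
S(z_1,z_2)=\frac{u_{12}P-1}{u_{12}+1},\qquad u_{ij}=u_i-u_j,\quad u_i=\frac1{z_i-1}.
\label{yang}
\end{equation}
For an ordering $\pi=(\pi_1,\dots,\pi_m)$ define $A_\pi(z)$ by $A_{id}=1$ and
$A_{\pi'}=S_{a,a+1}(z_{\pi_a},z_{\pi_{a+1}})A_\pi$, where $\pi'$ is $\pi$ with its
entries $\pi_a,\pi_{a+1}$ exchanged. The Bethe functions are
$$
\psi_z(\bx)=\prod_{a<b}s(z_a,z_b)\sum_\pi A_\pi(z)\prod_az_{\pi_a}^{x_a},\qquad
\psi^*_w(\bx)=\prod_{a<b}s(w_b,w_a)\sum_\pi A_\pi(w)^{-1}\prod_aw_{\pi_a}^{-x_a}.
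$$
They satisfy $H\psi_z=E(z)\psi_z$ and $\psi_w^*H=E(w)\psi_w^*$ \cite{Yan,Sut}.
For $N=2$ the coefficients of the exponentials are
\begin{equation}
{\rm sgn}\,\pi\prod_{a<b}s(z_{\pi_a},z_{\pi_b}),\qquad
{\rm sgn}\,\pi\prod_{a<b}s(w_{\pi_b},w_{\pi_a}). \label{amp}
\end{equation}

We also have $Q\psi_z=\ep_Q(z)\psi_z$ and $\psi^*_wQ=\ep_Q(w)\psi^*_w$. We recall
the reason. Let $\Delta$ be real and $|z_i|=1$. The function
$\chi_z=(Q-\ep_Q(z))\psi_z$ is an eigenfunction of $H$, and it vanishes unless two
magnons are within a bounded distance. Let $g$ be smooth with small support around
a generic point. The $\ell^2$ norm of $\int g(z)e^{itE(z)}\chi_z\,dz$ does not depend
on $t$. It tends to $0$ as $t\to\infty$ by integration by parts, because the group
velocities are distinct. Hence $\chi_z=0$, which is a rational identity in $z$ and
$\Delta$. The proof for $\psi^*_w$ is the same.

\sub{3.2}{Form factors and their poles}
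Let $m=2$ or $3$, and let $\prod z_i=\prod w_i$. We define the form factor of $V$ by
\begin{equation}
F^V(z|w)=\sum_{\bx\bmod\Z}\psi^*_w(\bx)\,\big((V-\ep_V(z))\psi_z\big)(\bx).
\label{ff}
\end{equation}
The summand is a function of the gaps $x_{a+1}-x_a$ and vanishes when all gaps are
large. So the sum is finite for $m=2$.

For $m=3$, apart from finitely many terms, the summand consists of finitely many
geometric progressions. Their ratios are $z_i/w_j$ when the last magnon goes to the
right, and $w_j/z_i$ when the first goes to the left. We assume $z_i\neq w_j$ and
sum them by $\sum_{l\geq0}\xi^l=(1-\xi)^{-1}$. This summation is linear and
invariant under shifts of the gaps. We obtain
\begin{equation}
F^V(z|w)=R_0(z|w)+\sum_{i,j=1}^3\frac{R_{ij}(z|w)}{1-z_i/w_j}. \label{poles}
\end{equation}
The functions $R_0,R_{ij}$ are regular where the Bethe functions are. For $N=2$
they are Laurent polynomials. At $z_i=w_j$, $R_{ij}$ is the coefficient of
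$(z_i/w_j)^{x_3-x_2}$ on the right minus that of $(w_j/z_i)^{x_2-x_1}$ on the left,
each summed over the other gap. Both are two magnon form factors multiplied by
Bethe amplitudes. This is the lattice form of the residue axiom used in \cite{NT}.

\begin{prop}\label{shell}
Let $(V,W)$ be a cocycle with $V\in\cL_2$. Then
\begin{equation}
\big(E(w)-E(z)\big)F^W(z|w)=\big(\ep_Q(w)-\ep_Q(z)\big)F^V(z|w). \label{ffeq}
\end{equation}
Let $m=3$ and let $z$ be generic. Then $F^V(z|w)$ vanishes, for small $t\neq0$, along
a curve $w_i=z_i\exp(t\eta^\circ_i+O(t^2))$ with
$$
\eta^\circ=(v_2-v_3,\ v_3-v_1,\ v_1-v_2).
$$
\end{prop}

\pf By (\ref{coc}), $(H-E(z))(W-\ep_W(z))\psi_z=(Q-\ep_Q(z))V\psi_z$. Multiply by
$\psi_w^*$ and sum. The operators $H$ and $Q$ are finite sums of shifts whose
coefficients are eventually constant along each progression. By the shift
invariance they can be moved onto $\psi^*_w$. This gives (\ref{ffeq}).

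The functions $1$, $v$, $z\ep_Q'$ are linearly independent. So $\prod w_i$, $E(w)$,
$\ep_Q(w)$ are local coordinates at a generic point $z$. Take the curve on which the
first two are constant. Its direction is $\eta^\circ$, and (\ref{ffeq})
applies.\qed

\sub{3.3}{Two magnons}
Consider the functions $T^{x_1}f(x_2-x_1)$ with values in the image of $\Pi^\pm$.
An operator $V$ acts on $f(l)$, $l\geq1$, by a band matrix $V^\pm(T)$ with entries
in $\C[T^{\pm1}]$. If $V\in\cL_2$, this matrix is {\it finite}, that is, it has
finitely many non-zero entries. All finite matrices arise in this way. For $N=2$
there is only the sign $+$. With $f(0)=0$, $\kappa^+=\kappa$ and $\kappa^-=0$,
$$
(H^\pm f)(l)=(1+T^{-1})f(l+1)+(1+T)f(l-1)+(\kappa^\pm\delta_{l1}-2\kappa)f(l).
$$
For $T=z_1z_2$ the Bethe functions give the right and left eigenvectors
$$
f^+_z=s_{12}z_2^l-s_{21}z_1^l,\quad f^{+*}_z=s_{21}z_2^{-l}-s_{12}z_1^{-l},\qquad
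f^-_z=z_2^l-z_1^l,\quad f^{-*}_z=z_2^{-l}-z_1^{-l}.
$$
For $V\in\cL_2$ we define the diagonal values and the {\it phase shifts} by
$$
d^\pm_V(z_1,z_2)=f_z^{\pm*}V^\pm f^\pm_z,\qquad
\delta^+_V=\frac{d^+_V}{\sigma_{12}(v_1-v_2)},\qquad
\delta^-_V=\frac{d^-_V}{v_1-v_2}.
$$
Put $\cR=\C[T^{\pm1},(1+T)^{-1}]$. Let $J$ be the matrix whose only non-zero entry
is $J_{11}=1$.

\begin{lemma}\label{two}
{\bf 1.} If $(V,W)$ is a cocycle with $V\in\cL_2$, then $\sigma_{12}\delta^+_V$ and
$\delta^-_V$ are antisymmetric Laurent polynomials.

\noindent{\bf 2.} $\ad H^\pm$ is injective on finite matrices over $\cR$. If
$d^\pm_V=0$, then $V^\pm=[H^\pm,X]$ for such a matrix $X$. A band matrix over $\cR$
which commutes with $H^\pm$ belongs to $\cR[H^\pm]$.

\noindent{\bf 3.} A finite complex matrix $K$ which commutes with $H^\pm(-1)$ and
$Q^\pm(-1)$ is a multiple of $J$ for the sign $+$, and is zero for the sign $-$.
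\end{lemma}

\pf 1. $d^\pm_V$ is symmetric and vanishes at $z_1=z_2$. At $T=-1$ the energy is
constant, while $\ep_Q$ is not, by Lemma \ref{sym}. So $F^V=0$ there by (\ref{ffeq}),
and $1+z_1z_2$ divides $d_V^\pm$.

2. The entries of $H^\pm$ next to the diagonal are units of $\cR$. So the finitely
supported columns form a free $\cR[H^\pm]$ module on the first basis vector, and so
do the rows. This gives the last assertion. It also shows that
$(H^\pm)^aJ(H^\pm)^b\mapsto\xi^a\xi'^b$ identifies the finite matrices with
$\cR[\xi,\xi']$. Then $\ad H^\pm$ is the multiplication by $\xi-\xi'$, and $d^\pm$ is
the restriction to $\xi=\xi'=E(z)$ multiplied by $f_z^{\pm*}(1)f_z^\pm(1)\neq0$.

3. At $T=-1$ we get $f_w^{\pm*}Kf_z^\pm=0$, because $\ep_Q$ is not constant. The
functions $z_2^l-z_1^l$ $(l\geq1)$ are linearly independent on $z_1z_2=-1$. This
settles the sign $-$. For the sign $+$ we have $f_z^+=\kappa(z_2^{l-1}-z_1^{l-1})$ and
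$f_w^{+*}=-\kappa(w_2^{1-l}-w_1^{1-l})$. So $K_{ll'}=0$ for $l,l'\geq2$. Finally $K$
commutes with $H^+(-1)+2\kappa=\kappa J$.\qed

For $g\in\C[z^{\pm1}]$ write $g(z_1)+g(z_2)$ as a polynomial in $E_1+E_2$ over
$\cR$, and let $\hat g$ be the value of this polynomial at $H^+$. Let $X_g\in\cL_1$ be
any operator with symbol $g$. The rows of $\hat g-X_g^+$ of large index annihilate
all $f^+_z$. Since $f_z^+(l)/f_z^+(1)$ has degree $l-1$ in the energy, these rows
vanish. Hence $\hat g-X^+_g$ is a finite matrix over $\cR$.

\begin{lemma}\label{hat}
The order of the pole of $\hat g$ at $T=-1$ equals that of $g+g\circ\mu$ at $0$.
If it is positive, the leading coefficient of $\hat g$ is a multiple of $J$.
\end{lemma}

\pf If $\hat g$ has a pole, its leading coefficient is finite and commutes with
$H^+(-1)$ and $Q^+(-1)$. So it is a multiple of $J$. Put $T=\kappa\zeta-1$. The vector
$(\zeta^{l-1})_{l\geq1}$ is proportional to $f^+_z$ for the bound pair. It is therefore
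an eigenvector of $\hat g$ with eigenvalue $g(\zeta)+g(\mu(\zeta))$. The first
component of this equation gives the equality of the orders.\qed

We can now recover the completeness of the local charges, which is classical for
$N=2$, $\Delta=1$ \cite{BT}.

\begin{lemma}\label{comm}
If $[H,W]=0$, then $W$ is a linear combination of the $Q_r$.
\end{lemma}

\pf By Lemma \ref{two}, $W^+\in\cR[H^+]$. Its action on $f_z^+(l)$ for large $l$
shows that $W^+=\hat\ep_W$. Thus $\hat\ep_W$ has no pole, and $\ep_W\in\cQ$ by Lemmas
\ref{sym} and \ref{hat}. Subtracting charges we get $W\in\cL_2$. Then $W=0$ by Lemma
\ref{init}.\qed

\section{Long range deformations}
\sub{4.1}{Boost and bilocal operators}
We recall the construction of \cite{BBL}, in terms of currents as in \cite{PJT}.
Choose a density $\rho_r$ of $Q_r$ which is a linear combination of the monomials
(\ref{mon}). In the $gl(N)$ chain we take it invariant for $r\geq2$. Since
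$[Q_t,\rho_r]$ is traceless and is zero in $\cL$, there is a unique linear
combination $j_{r,t}$ of the monomials (\ref{mon}) such that
$$
[Q_t,\rho_r(x)]=j_{r,t}(x)-j_{r,t}(x+1).
$$
We also put $\rho_0=1$ and $j_{0,t}=0$. For $0\leq r<s$ define
\begin{equation}
D_{rs}(Q_t)=\sum_x\big(j_{r,t}(x)\rho_s(x)-\rho_r(x)j_{s,t}(x+1)\big), \label{Drs}
\end{equation}
and extend it linearly in $Q_t$. On wave functions $D_{rs}(Q_t)=[B_{rs},Q_t]$, where
$$
B_{0s}=\sum_xx\rho_s(x),\qquad B_{rs}=\sum_{x<y}\rho_r(x)\rho_s(y)\quad(r\geq1)
$$
are the boost and the bilocal operators. We have
\begin{equation}
[Q_t,D_{rs}(Q_u)]=[Q_u,D_{rs}(Q_t)]. \label{Dcoc}
\end{equation}
Indeed $[Q_u,j_{r,t}]-[Q_t,j_{r,u}]\in\cA$ is translation invariant and traceless, so
it is zero. The remaining terms of $[Q_u,D_{rs}(Q_t)]$ are
$\sum_xj_{r,t}(x)\big(j_{s,u}(x)-j_{s,u}(x+1)\big)$ and the same sum with $t,u$
exchanged.

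Thus $(D_{rs}(H),D_{rs}(Q))$ is a cocycle. So are $([X,H],[X,Q])$, $(Q_r,0)$,
$(0,Q_r)$ and, for the XXZ chain, $(\partial_\Delta H,\partial_\Delta Q)$. We call the
linear combinations of these cocycles {\it standard}.

\begin{prop}\label{list}
Let $N=2$. The symbol of $D_{0s}(H)$ is $-vq_s$. The operators $D_{rs}(H)$ $(r\geq1)$
and $U=\sum_x\mathsf n(x)\mathsf n(x+1)=\frac12\partial_\Delta H+Q_1$ are 2-minimal, and
$$
\delta^+_{D_{rs}(H)}=q_r(z_1)q_s(z_2)-q_r(z_2)q_s(z_1),\qquad
\delta^+_U=-\frac{(1+z_1z_2)(z_1-z_2)}{\sigma_{12}} .
$$
\end{prop}

\pf On one magnon, $B_{0s}$ is $xQ_s$ plus a translation invariant operator, and
$[H,x]$ has symbol $v$. For $r\geq1$, $B_{rs}$ is translation invariant, so it commutes
with $H$ on one magnon.

On two magnons $B_{rs}$ is a band matrix. For a large gap it multiplies
$z_1^{x_1}z_2^{x_2}$ by $\chi_{12}=q_r(z_1)q_s(z_2)+g(z_1)+g(z_2)$, with some $g$. So
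$\phi=B_{rs}f^+_z$ equals $s_{12}\chi_{12}z_2^l-s_{21}\chi_{21}z_1^l$ for large $l$.
Summation by parts up to a large $l$ gives
$$
f_z^{+*}(E(z)-H^+)\phi=(1+T)f_z^{+*}(l+1)\phi(l)-(1+T^{-1})f_z^{+*}(l)\phi(l+1)
=\sigma_{12}(v_1-v_2)(\chi_{12}-\chi_{21}).
$$
Finally $d^+_U=f_z^{+*}(1)f_z^+(1)=-(1+T)^2(z_1-z_2)^2/T$.\qed

\sub{4.2}{First order deformations}

\begin{theorem}\label{xxz}
Consider the XXZ chain with $\Delta\neq0,\pm1/2$. Let $Q$ be a higher charge and
$V\in\cL_1$. The equation (\ref{coc}) has a solution $W\in\cL_1$ if and only if
\begin{equation}
V=[X,H]+\sum_{0\leq r<s}\beta_{rs}D_{rs}(H)+\sum_{r\geq1}\gamma_rQ_r
+c\,\partial_\Delta H \label{main}
\end{equation}
with $X\in\cL_1$ and finitely many constants $\beta_{rs},\gamma_r,c$.
\end{theorem}

\begin{theorem}\label{gln}
Consider the $gl(N)$ chain, $N\geq2$. Let $Q$ be an invariant higher charge and $V$
an invariant local operator. The equation (\ref{coc}) has an invariant solution $W$
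if and only if $V$ has the form (\ref{main}), where $X$ is invariant, $c=0$ and the
index $1$ is omitted from the sums.
\end{theorem}

The condition (\ref{main}) does not involve $Q$. So if one higher charge survives to
first order, all of them do.

\sub{4.3}{Deformations to all orders}
For the $gl(N)$ chain we now consider only invariant operators and omit the index
$1$. For the XXZ chain we consider $\cL_1$. Fix a linear map which assigns to each
such operator a density as in \S4.1. The equation of \cite{BBL} is
\begin{equation}
\frac{d}{d\lambda}Q_t(\lambda)=[X(\lambda),Q_t(\lambda)]
+\sum_{r<s}\beta_{rs}(\lambda)D_{rs}(Q_t(\lambda)),\qquad Q_t(0)=Q_t . \label{flow}
\end{equation}
Here $D_{rs}$ is formed from the densities and currents of the $Q_r(\lambda)$. The data
are a power series $X(\lambda)$ of local operators and scalar power series
$\beta_{rs}(\lambda)$. All sums are required to be finite in each order.

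The equation has a unique solution, and the $Q_t(\lambda)$ commute. In fact, suppose
that they are known and commute modulo $\lambda^n$. Then the currents are defined
modulo $\lambda^n$, and (\ref{flow}) gives $Q_t(\lambda)$ modulo $\lambda^{n+1}$. By the
calculation for (\ref{Dcoc}), the derivatives of the commutators vanish modulo
$\lambda^n$.

For the XXZ chain the coefficients of the solution are polynomials in $\Delta$. We
allow the substitution of a series $\Delta(\lambda)=\Delta+O(\lambda)$ in them.

\begin{theorem}\label{all}
Consider the $gl(N)$ chain, or the XXZ chain with $\Delta\neq0,\pm1/2$. Suppose that
$H(\lambda)=H+O(\lambda)$ commutes with a power series $Q(\lambda)$ which is not a
$\C[[\lambda]]$-linear combination of $H(\lambda)$ and $Q_1$. Then there is a solution
of (\ref{flow}) such that
$$
H(\lambda)=\sum_r\gamma_r(\lambda)Q_r(\lambda),\qquad
Q(\lambda)=\sum_r\gamma'_r(\lambda)Q_r(\lambda)
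$$
with scalar power series $\gamma_r,\gamma'_r$. In particular $H(\lambda)$ commutes with
a deformation of every $Q_r$.
\end{theorem}

\section{Proof of Theorem \ref{xxz}}
The sufficiency of (\ref{main}) was shown in \S4.1. Let $(V,W)$ be a cocycle. By Lemma
\ref{sym} and Proposition \ref{list} we can subtract a standard cocycle so that
$\ep_V=0$, that is, $V\in\cL_2$. We drop the superscript $+$. In view of Proposition
\ref{list}, the theorem follows from three statements.

\begin{description}
\item[(a).] $\delta_V$ belongs to $\wedge^2\cQ+\C\delta_U$.
\item[(b).] If $\delta_V=0$, we can subtract a standard cocycle so that $V,W\in\cL_3$.
\item[(c).] If $V,W\in\cL_3$, then $V=[H,X]$ for some $X\in\cL_3$. This holds also for
the $gl(N)$ chain.
\end{description}

\noindent{\it Proof of (a).}
Write $d_{ij}=d_V(z_i,z_j)$ and $\delta_{ij}=\delta_V(z_i,z_j)$. On a bound pair
$s_{12}=0$, and $s_{21}$ has a simple pole at $\zeta=0$. So $f_z=-s_{21}\zeta^l$ and
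$f^*_z=s_{21}z_2^{-l}$ are regular there, and
\begin{equation}
d_V(\zeta,\mu(\zeta))=O(1)\qquad(\zeta\to0). \label{dreg}
\end{equation}
The three magnon form factor gives a second condition.

\begin{prop}\label{key}
For generic $y$ the function $\delta_V(\zeta,y)+\delta_V(\mu(\zeta),y)$ is regular at
$\zeta=0$.
\end{prop}

\pf We proceed in three steps.

\medskip\noindent
(I). The diagonal limit. Let $\{i,j,k\}=\{1,2,3\}$. By (\ref{amp}) the residue in
(\ref{poles}) is
$$
R_{ii}\big|_{w_i=z_i}=F^V(z_j,z_k|w_j,w_k)
\Big(\prod_{l=j,k}s(z_l,z_i)s(z_i,w_l)-\prod_{l=j,k}s(z_i,z_l)s(w_l,z_i)\Big).
$$
It vanishes at $w=z$. Its derivative there is found from
$$
s_{li}\,z_l\partial_{z_l}s_{il}-s_{il}\,z_l\partial_{z_l}s_{li}=\kappa z_iz_lE_i .
$$
Let the $z_i$ be distinct. Let $w_i=z_i\exp(t\eta_i+O(t^2))$, where $\prod w_i=\prod z_i$
and all $\eta_i\neq0$. The differential of $R_{ii}$ at $w=z$ is a linear form on the
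plane $\sum\eta_i=0$, and we have computed it up to a multiple of $\eta_i$. Hence, as
$t\to0$, $F^V(z|w)$ tends to
\begin{equation}
\Phi(\eta)=c(z)+\kappa\sum_{i=1}^3z_iE_i\,d_{jk}\,
\frac{\sigma_{ik}z_j\eta_j+\sigma_{ij}z_k\eta_k}{\eta_i}. \label{Phi}
\end{equation}
Here $c(z)$ does not depend on $\eta$ and is regular where the $z_i$ are distinct. By
Proposition \ref{shell}, $\Phi(\eta^\circ)=0$ for generic $z$. By continuity this holds
whenever $v_1,v_2,v_3$ are distinct.

\medskip\noindent
(II). The limit along bound pairs. Take
$$
z=(\zeta,\mu(\zeta),y),\qquad
w=\Big(\omega,\ \mu(\omega),\ y\,\frac{\kappa\zeta-1}{\kappa\omega-1}\Big).
$$
The limit $\omega\to\zeta$ has the direction $\eta'=(E_1,E_2,-E_1-E_2)$, because
$\theta$ is invariant under $\mu$. We claim that $\zeta^2\Phi(\eta')$ is regular at
$\zeta=0$.

By (\ref{amp}), only the orderings with $2$ before $1$ occur in $\psi_z$. In each of
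them the coefficient has at most a double pole at $\zeta=0$. The exponential contains
$z_2^xz_1^{x'}=(\kappa\zeta-1)^x\zeta^{x'-x}$ with $x'>x$. So every term of
$\zeta\psi_z(\bx)$ is holomorphic at $\zeta=0$. Likewise only the orderings with $1$
before $2$ occur in $\psi^*_w$, and every term of $\omega\psi_w^*(\bx)$ is holomorphic
at $\omega=0$. The ratios of the progressions in (\ref{ff}) are
$$
\frac{z_1}{w_2},\ \frac{z_1}{w_3},\ \frac{z_3}{w_2},\
\frac{w_1}{z_2},\ \frac{w_1}{z_3},\ \frac{w_3}{z_2}
\qquad\text{and}\qquad \frac{z_3}{w_3},\ \frac{w_3}{z_3}.
$$
The first six vanish at $\zeta=\omega=0$. Therefore $(\omega-\zeta)\zeta\omega F^V$ is
holomorphic near the origin. By (I), $F^V$ has a finite limit as $\omega\to\zeta$ for
small $\zeta\neq0$. So $\zeta\omega F^V$ is itself holomorphic, and the claim follows.

\medskip\noindent
(III). Comparison of the two limits. Put $\Gamma=E_1(v_1-v_3)+E_2(v_2-v_3)$. We compute
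$\Phi(\eta')=\Phi(\eta')-\Phi(\eta^\circ)$ from (\ref{Phi}), using $\sigma_{12}=0$:
\begin{equation}
\frac{\Phi(\eta')}{\kappa\,\sigma_{13}\sigma_{23}\Gamma}
=z_1z_2(\delta_{13}+\delta_{23})
-\frac{z_3E_3\,d_{12}}{(E_1+E_2)(v_1-v_2)}
\Big(\frac{z_1}{\sigma_{13}}-\frac{z_2}{\sigma_{23}}\Big). \label{cmp}
\end{equation}
Let $\zeta\to0$. We have $\sigma_{13}\to1-\kappa y$ and
$\zeta^2\sigma_{23}\to y(y-\kappa)$. Since $Ev=q_3\in\cQ$, the function
$\Gamma=q_3(z_1)+q_3(z_2)-v(y)(E_1+E_2)$ tends to $\kappa v(y)$ plus a constant, which
is non-zero for generic $y$. So the left hand side of (\ref{cmp}) is regular by (II).
The last term is regular by (\ref{pair}) and (\ref{dreg}). Since $z_1z_2\to-1$, the
proposition is proved.\qed

By Lemma \ref{two}, $\delta_V(z,y)=\nu(z,y)/\sigma(z,y)$, where $\nu$ is an
antisymmetric Laurent polynomial and
$$
\sigma(z,y)=\big(1+z(y-\kappa)\big)\big(1-\kappa y+zy\big).
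$$
Decompose it as a function of $z$:
$$
\delta_V=\sum_{k\geq1}a_k(y)z^k+\sum_{k\geq1}b_k(y)z^{-k}+\frac{\nu_0(z,y)}{\sigma(z,y)},
$$
where $\nu_0$ is a polynomial in $z$ of degree at most $2$. Outside $y=0,\infty$, the
$a_k$ can have poles only at $y=\kappa$, and the $b_k$ only at $y=1/\kappa$.
Proposition \ref{key} says that $\sum b_k\zeta^{-k}+\sum a_k(\kappa-\zeta^{-1})^k$ does
not depend on $\zeta$. So the $a_k$ and the $b_k$ span the same space of functions of
$y$. Since $\Delta\neq\pm1/2$, we have $\kappa\neq1/\kappa$. Hence all $a_k$ and $b_k$
are Laurent polynomials, and so is $\nu_0$.

Now consider
$$
n(\zeta)=\nu(\zeta,\mu(\zeta))=\nu_0(\zeta,\mu(\zeta))=-\nu_0(\mu(\zeta),\zeta).
$$
Its only possible poles are $0$, $1/\kappa$ and $\infty$. It is regular at $0$ by
(\ref{pair}) and (\ref{dreg}). The last expression shows that it is regular at
$1/\kappa$, and the middle one that it is $O(\zeta^2)$ at $\infty$. Since $z-y$ divides
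$\nu$, the polynomial $n$ is divisible by $\zeta^2-\kappa\zeta+1$. So it is a constant
multiple of this quadratic.

For $V=U$ the constant is $-\kappa\neq0$. After subtracting a multiple of the cocycle
of $U$ we may therefore assume $n=0$. Then $s(z,y)$ divides $\nu$, and by antisymmetry
so does $s(y,z)$. These are distinct primes, so $\delta_V$ is a Laurent polynomial. By
Proposition \ref{key} and Lemma \ref{sym} it lies in $\cQ\otimes\C[y^{\pm1}]$. Being
antisymmetric, it lies in $\wedge^2\cQ$. This proves (a).

\medskip\noindent{\it Proof of (b).}
We work with the two magnon matrices. By Lemma \ref{two} there is a finite matrix $X$
over $\cR$ with $[H,X]=V$. The matrix $W-[Q,X]$ commutes with $H$, and its rows of large
index are those of $W$. As in Lemma \ref{comm} we get
\begin{equation}
[H,X]=V,\qquad [Q,X]=W-\hat\ep_W. \label{Xeq}
\end{equation}

Suppose that $X$ has a pole of order $k\geq1$ at $T=-1$, with leading coefficient
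$X_0$. Then $X_0$ commutes with $H(-1)$, that is, with $J$. So does $Q(-1)$. Hence the
$(1,1)$ entry of $[Q(-1),X_0]$ is zero. On the other hand, by (\ref{Xeq}) the pole of
$\hat\ep_W$ has order at most $k$, and by Lemma \ref{hat} $[Q(-1),X_0]$ is a multiple
of $J$. So it vanishes, and $X_0$ is a multiple of $J$ by Lemma \ref{two}.

By Lemma \ref{hat} there is a multiple $g$ of $z^{-k}$ such that the finite matrix
$X-(\hat g-X_g)$ has a pole of lower order. This matrix satisfies (\ref{Xeq}) for the
cocycle $(V+[H,X_g],\,W+[Q,X_g])$, which has the same symbols as $(V,W)$. Repeating
this, we may assume that $X$ has no pole.

Then $X$ comes from an element of $\cL_2$. Moreover $\hat\ep_W$ has no pole, so $\ep_W$
is the symbol of a linear combination $Q'$ of the $Q_r$. The operators $V-[H,X]$ and
$W-[Q,X]-Q'$ vanish on one and two magnons. This proves (b).

\medskip\noindent{\it Proof of (c).}
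Let $m\geq3$, and let $p\geq2$ be as in (\ref{high}). We use the filtration of \S2.4,
which is a Newton filtration in the sense of \cite{Kou}.

\begin{lemma}\label{reg}
The leading forms of $\Omega_1$ and $\Omega_p$ are a regular sequence in $\gr\Lambda$.
\end{lemma}

\pf The minimum defining $\deg t^a$ is unchanged if $c$ runs over the reals. So the
Rees algebra of $\Lambda$ is the semigroup ring of all lattice points in a rational
polyhedral cone. Such a ring is Cohen--Macaulay by Hochster's theorem \cite{Hoc}.
Hence $\gr\Lambda$, its quotient by a non-zero divisor, is Cohen--Macaulay of dimension
$2m-1$. It suffices to show that the common zero set of the two forms has dimension at
most $2m-3$.

The ring $\gr\Lambda$ is generated by the classes $[t_i]$ and $[t_i^{-1}]$. We have
$[t_i][t_i^{-1}]=0$. A product of $m+1$ distinct $[t_i]$ is zero, and so is a product
of $m+1$ distinct $[t_i^{-1}]$. Thus at each point there is a set $I$ of $m$ indices
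such that $[t_i^{-1}]=0$ for $i\in I$ and $[t_i]=0$ for $i\notin I$. Denote the
remaining coordinates, with suitable signs, by $y_1,\dots,y_{2m}$. The equations are
$$
\sum_i\varepsilon_iy_i=0,\qquad \sum_i\varepsilon_iy_i^p=0,\qquad
\prod_{i\in I}y_i=\pm\prod_{i\notin I}y_i\qquad(\varepsilon_i=\pm1).
$$

Let $Z_n\subset\C^n$ be defined by the first two equations in $n$ variables. It is given
by a form of degree $p$ on a hyperplane. At a singular point all $y_i^{p-1}$ are equal,
so the singular locus has dimension at most $1$. If the form were reducible, this
dimension would be at least $n-3$. So the form is irreducible for $n\geq5$.

Suppose that the third equation holds on all of $Z_{2m}$. Put $y_i=0$ for one $i\in I$.
Then $Z_{2m-1}$ lies in a union of coordinate hyperplanes. This is impossible for an
irreducible form of degree $p\geq2$. So the three equations define a proper closed
subset of the irreducible variety $Z_{2m}$, whose dimension is $2m-2$.\qed

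Both forms are symmetric in $z$ and in $w$. So they are also a regular sequence on
the direct summand $\gr\Lambda^{alt}$, and on $\gr G_m$.

Let $[H,W]=[Q,V]$ hold in $G_m$, with $\deg V=n$. By Lemmas \ref{init} and \ref{reg},
$\deg W\leq n+p-1$. The terms of degree $n+p$ show that the leading form of $V$ is
divisible by that of $\Omega_1$. So we can lower $\deg V$ by subtracting a pair
$([H,X],[Q,X])$. By induction $V=[H,X]$ in $G_m$. Then $W=[Q,X]$, because $\ad H$ is
injective.

Now let $V,W\in\cL_m$ be a cocycle, and let $V$ have range at most $k$. The element
$X\in G_m$ just found has range at most $k-1$ by Lemma \ref{init}. Regard it as a linear
combination of the monomials (\ref{mon}). Then $V-[H,X]$ and $W-[Q,X]$ are in
$\cL_{m+1}$, and the first still has range at most $k$. We repeat this for
$m=3,4,\dots$. An element of $\cL_{k+2}$ of range at most $k$ is zero, so the process
ends. This proves (c), and the proof of Theorem \ref{xxz} is complete.

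\section{The $gl(N)$ chain}
We prove Theorem \ref{gln}. Let $(V,W)$ be an invariant cocycle.

\sub{6.1}{The case $N=2$}
Apply Theorem \ref{xxz} with $\Delta=1$ and $\rho_1=\mathsf n$, and average
(\ref{main}) over $U(2)$. The average of $\mathsf n$ is $1/2$, so that of $j_{1,2}$ is
a scalar. Hence $Q_1$ and $D_{01}(H)$ average to zero, and $D_{1s}(H)$ averages to a
linear combination of $Q_s$ and $D_{0s}(H)$. The average of $\partial_\Delta H$ is
$H/3$. This gives the theorem for $N=2$.

\sub{6.2}{The case $N\geq3$}
Invariant operators restrict to the chain with the states $|0\rangle,|1\rangle$. Every
invariant operator of that chain is such a restriction, because it is a combination of
permutations. By \S6.1 and Lemma \ref{comm} we may subtract an invariant standard
cocycle so that $V$ and $W$ restrict to zero. Then $V,W\in\cL_2$ and $V^+=W^+=0$.

\begin{prop}
$\delta^-_V=0$.
\end{prop}

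\pf Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$, and write
$\delta_{jk}=\delta_V^-(z_j,z_k)$. The residues in (\ref{poles}) no longer vanish on the
diagonal. With $e=1-P_{12}$ and $e'=1-P_{23}$ they are
$$
R_{ii}(z|z)=\tfrac12\sigma_{12}\sigma_{13}\sigma_{23}(v_j-v_k)\,\delta_{jk}M_i,\qquad
M_i=A_{jki}^{-1}\,e\,A_{jki}-A_{ijk}^{-1}\,e'A_{ijk}.
$$
The order of $j,k$ in either term of $M_i$ is immaterial, since $S$ commutes with $P$.
The coefficient of $1/t$ along the curve of Proposition \ref{shell} gives
\begin{equation}
\delta_{23}M_1+\delta_{31}M_2+\delta_{12}M_3=0. \label{ybe}
\end{equation}

We take the diagonal matrix element at $\xi=|1,1,2\rangle$. On the span of the
permutations of $\xi$ we have $e=aa^t$ and $e'=bb^t$, where
$a=|2,1,1\rangle-|1,2,1\rangle$ and $b=|1,1,2\rangle-|1,2,1\rangle$. By (\ref{yang}),
$S(z_j,z_k)$ is a scalar multiple of $1+c_{jk}(1-P)$, with $c_{jk}=u_{jk}/(1-u_{jk})$.
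The scalars cancel in $M_i$, and we omit them. Then
\begin{gather*}
a^t\xi=0,\qquad b^t\xi=b^tA_{213}\xi=1,\qquad a^tA_{132}\xi=c_{23},\qquad
a^tA_{231}\xi=c_{13},\\
b^tA_{312}\xi=1+2c_{23}+c_{13}c_{23}=\frac{1-u_{12}}{(1-u_{13})(1-u_{23})}.
\end{gather*}
The numbers $\xi^tA_\pi^{-1}a$ and $\xi^tA_\pi^{-1}b$ are obtained by changing the signs
of all $u_{jk}$. It follows that
$$
\xi^tM_i\xi=-\frac{1-u_{jk}^2}{(1-u_{13}^2)(1-u_{23}^2)} .
$$
Fix a generic $z_3$. Then (\ref{ybe}) becomes
$(1-u_{12}^2)\delta_{12}=g(u_1)-g(u_2)$, where $g(u_1)=(1-u_{13}^2)\delta_{13}$ is a
rational function. By Lemma \ref{two}, $\delta_{12}$ has no pole along $u_{12}=1$. So
$g(u+1)=g(u)$. Hence $g$ is constant, and $\delta_{12}=0$.\qed

By Lemma \ref{two} there is a finite matrix $X$ over $\cR$ with $V^-=[H^-,X]$ and
$W^-=[Q^-,X]$. If $X$ had a pole at $T=-1$, its leading coefficient would commute with
$H^-(-1)$ and $Q^-(-1)$, contrary to the same lemma. So $X\otimes\Pi^-$ comes from an
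element of $\cL_2$. Subtracting its commutators with $H$ and $Q$, we get
$V,W\in\cL_3$. Statement (c) of section 5 now applies. Finally we average the local
generator over $U(N)$. This proves Theorem \ref{gln}.

\section{Higher orders}
\sub{7.1}{Proof of Theorem \ref{all}}
If $Q(0)$ is a linear combination of $H$ and $Q_1$, subtract the same combination of
$H(\lambda)$ and $Q_1$, and divide by $\lambda$. By the hypothesis this can be done only
finitely many times. By Lemma \ref{comm} we may therefore assume that $Q=Q(0)$ is a
higher charge.

Suppose that the data have been chosen so that the two formulae of the theorem hold
modulo $\lambda^n$. For $n=1$ this is clear. The left hand sides commute with each
other, and so do the right hand sides. Hence the coefficients of $\lambda^n$ in the two
differences form a cocycle. It is standard by Theorem \ref{xxz} or \ref{gln}, together
with Lemma \ref{comm}.

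Add $n\lambda^{n-1}X$ to $X(\lambda)$ and $n\lambda^{n-1}\beta_{rs}$ to
$\beta_{rs}(\lambda)$. This changes $Q_t(\lambda)$ by
$$
\lambda^n\Big([X,Q_t]+\sum_{r<s}\beta_{rs}D_{rs}(Q_t)\Big)+O(\lambda^{n+1}).
$$
The other standard cocycles are produced by changing $\gamma_r$, $\gamma_r'$ and, for the
XXZ chain, $\Delta(\lambda)$ in order $\lambda^n$. So the formulae can be made to hold
modulo $\lambda^{n+1}$. The data converge as formal power series.\qed

\sub{7.2}{Two consequences}
For the isotropic spin $1/2$ chain the first order problem can be solved without any
symmetry assumption on $V$.

\begin{cor}
Let $N=2$ and $\Delta=1$. Let $Q$ be an invariant higher charge and $V\in\cL$. The
equation (\ref{coc}) has a solution $W\in\cL$ if and only if $V$ is a linear combination
of $SU(2)$ rotations of the operators (\ref{main}).
\end{cor}

\pf The operators $V$ for which (\ref{coc}) is solvable form an $SU(2)$ submodule of
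$\cL$. It is a sum of finite dimensional modules of integer spin, so it is spanned by the
rotations of its vectors of weight zero. For such a vector we can take $W$ of weight zero.
Then Theorem \ref{xxz} applies.\qed

\begin{cor}
Let $V$ be an invariant local operator of the $gl(N)$ chain which is not of the form
given in Theorem \ref{gln}. Then, for all but countably many $\lambda\in\C$, the only
invariant local operators commuting with $H+\lambda V$ are its scalar multiples.
\end{cor}

\pf The invariant operators of range at most $k$ form a finite dimensional space. Suppose
that the kernel of $\ad(H+\lambda V)$ on it has dimension at least $2$ for infinitely many
$\lambda$. Then it has dimension at least $2$ over $\C(\lambda)$. So Theorem \ref{all}
applies to $H+\lambda V$, and its first order term contradicts the assumption on $V$. It
remains to take the union of the finite exceptional sets over $k$.\qed

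\end{document}
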